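\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[2]{{_\alpha\!}\langle #1,#2\rangle}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
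\DeclareMathOperator{\dom}{dom}

\title[Automatic semifiniteness for integrable ergodic actions]{Automatic semifiniteness and orthogonality relations for integrable ergodic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a von Neumann algebra carrying an integrable ergodic action of a locally compact group is semifinite and injective. This extends the theorem of H\o egh-Krohn, Landstad and St\o rmer from compact to locally compact groups. As a consequence, the orthogonality relations of Enstad and Wendt hold with no hypothesis on the algebra and with no invariant trace. We give criteria for the existence of an invariant trace, and we prove Young's inequality in this setting without a commutation assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be an irreducible, square-integrable unitary representation of a locally compact group $G$ on a Hilbert space $\cH$. Duflo and Moore \cite{DM76} found a positive invertible operator $D$ on $\cH$ that computes the $L^2$-norms of the matrix coefficients:
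\begin{equation}\label{eq:classical}
 \int_G |\langle \xi,\pi_s\eta\rangle|^2 \dd s=\|\xi\|^2\,\|D^{-1/2}\eta\|^2,
 \qquad \xi\in\cH,\ \eta\in\dom(D^{-1/2}).
\end{equation}
A version of \eqref{eq:classical} for trace class operators underlies Werner's quantum harmonic analysis \cite{We84} and its extension to general groups \cite{Ha23}.

Enstad and Wendt \cite{EW25} placed these identities in a dynamical setting. They consider an ergodic action $\alpha$ of $G$ on a von Neumann algebra $\M$ which is \emph{integrable}, in the sense that
\begin{equation}\label{eq:integrable}
 \int_G\omega(\alpha_s(y))\dd s<\infty
 \quad\text{for some nonzero } \omega\in\M_*^+ \text{ and some nonzero } y\in\M_+ .
\end{equation}
They assume in addition that $\M$ has a normal, semifinite, faithful (n.s.f.) trace $\tau$, and that $\alpha$ preserves $\tau$. Under these assumptions they generalize \eqref{eq:classical} to the bracket
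\[
 \br{x}{y}(s)=\tau(x\,\alpha_s(y^*)),\qquad x\in L^1(\M),\ y\in\M,\ s\in G.
\]
Their notion of $\tau$-integrability is equivalent to \eqref{eq:integrable}, as one sees by writing $\omega$ in terms of its density.

The purpose of this paper is to remove both assumptions concerning the trace. Our first main theorem says that the existence of a trace follows from ergodicity and integrability, and that its invariance is not needed. In particular, no locally compact group acts ergodically and integrably on an algebra of type III. The weight $\tau_{D^{-1}}$ and the space $L^1(\M,D^{-1})$ in the statement are recalled in Section~\ref{sec:prelim}.

\begin{introthm}\label{thm:A}
Let $\alpha$ be an ergodic and integrable action of a locally compact group $G$ on an arbitrary von Neumann algebra $\M$. Then $\M$ is semifinite and injective.

For every n.s.f.\ trace $\tau$ on $\M$, invariant or not, there is a unique positive invertible operator $D$ affiliated with $\M$ such that
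\begin{equation}\label{eq:DM-positive}
 \int_G\br{x}{y}(s)\dd s=\tau(x)\,\tau_{D^{-1}}(y),\qquad x\in L^1(\M)_+,\ y\in\M_+ .
\end{equation}
For all $x\in L^1(\M)$ and $y\in L^1(\M,D^{-1})$ we have
\begin{equation}\label{eq:DM-general}
 \|\br{x}{y}\|_1\le\|x\|_1\|D^{-1/2}yD^{-1/2}\|_1,\qquad
 \int_G\br{x}{y}(s)\dd s=\tau(x)\overline{\tau(D^{-1/2}yD^{-1/2})}.
\end{equation}
If $\Delta$ is the modular function of $G$ and $J_s$ is the central Radon--Nikodym derivative of $\tau\circ\alpha_s^{-1}$ with respect to $\tau$, then
\begin{equation}\label{eq:DM-covariance}
 \alpha_s(D)=\Delta(s)^{-1}J_sD,\qquad s\in G.
\end{equation}
Finally, $\M$ has an invariant n.s.f.\ weight, which is unique up to a scalar.
\end{introthm}

When $\tau$ is invariant we have $J_s=1$, and we recover \cite[Theorem 1]{EW25}. In general the invariant weight is not a trace. Section~\ref{sec:examples} contains two actions with no invariant trace, one of $\mathrm{SL}_2(\R)$ and one of a unimodular amenable group on a factor.

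Our second main theorem addresses when an invariant trace exists. A Lie group, not necessarily connected, is of \emph{type R} if all eigenvalues of $\Ad(s)$ have modulus one for every element $s$. We call $G$ \emph{locally of type R} if each compactly generated open subgroup of $G$ has arbitrarily small compact normal subgroups whose quotients are Lie groups of type R. This class contains all nilpotent groups and all groups with small invariant neighborhoods, so in particular all compact, abelian or discrete groups.

\begin{introthm}\label{thm:B}
Let $\alpha$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}
\item If $G$ is locally of type R, then $\M$ has an invariant n.s.f.\ trace.
\item Suppose that $G$ is second countable and $\M_*$ is separable. Then $\alpha$ is induced from an ergodic, integrable action $\beta$ of a closed subgroup $H$ on a factor $\cN$, which is either of type $\mathrm{I}$ or hyperfinite of type $\mathrm{II}$. Let $\kappa$ be an n.s.f.\ trace on $\cN$. Then $\M$ has an invariant n.s.f.\ trace if and only if
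\[
 \kappa\circ\beta_t=\frac{\Delta(t)}{\Delta_H(t)}\,\kappa,\qquad t\in H.
\]
\end{enumerate}
\end{introthm}

The Young inequality of \cite[Theorem 2]{EW25} requires one of the two operators to commute with $D$. Our third theorem dispenses with this, and also with the invariance of the trace.

\begin{introthm}\label{thm:C}
Let $\tau$, $D$ and $J_s$ be as in Theorem~\ref{thm:A}, and let $1\le p,q,r<\infty$ with $1/p+1/q=1+1/r$. Then for all $x\in L^p(\M)$ and $y\in L^q(\M)$,
\[
 \Big(\int_G\big|\tau\big(x\,J_s^{1-1/p}\,\alpha_s(D^{\frac1{2r}}y^*D^{\frac1{2r}})\big)\big|^r\dd s\Big)^{1/r}\le\|x\|_p\|y\|_q ,
\]
where the function of $s$ is defined by continuous extension as in Section~\ref{subsec:young}. For invariant $\tau$ this reads $\|\br{x}{D^{\frac1{2r}}yD^{\frac1{2r}}}\|_r\le\|x\|_p\|y\|_q$.
\end{introthm}

Most of the work goes into semifiniteness and Theorem~\ref{thm:B}(i), which come from the same estimate. Averaging over $G$ produces a weight $\varphi$ on $\M$. We compare $\varphi(x^*x)$ with $\varphi(xx^*)$ by studying products $w$ of $n$ translates of a smooth element $x$. Integrated over the translations, $w^*w$ grows like $\varphi(x^*x)^n$, whereas $\varphi(ww^*)$ grows like $\varphi(xx^*)^n$. A Sobolev-type inequality on $G$ bounds $\|w\|^2$ in terms of $\varphi(ww^*)$, with a loss that is governed by the adjoint representation. For groups of type R the loss is subexponential, and $\varphi$ is a trace. In general the loss is exponential, but its rate can be fixed before $xx^*$ is chosen. This is enough to exclude type III.

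\subsection*{Related work}

For compact $G$ every action is integrable, and H\o egh-Krohn, Landstad and St\o rmer \cite{HLS81} proved that $\M$ is injective and that its invariant state is a trace. The idea of playing the exponential growth of long products against the polynomial growth of tensor powers of a representation is theirs. The abelian case was studied by De Schreye \cite{DS83} by means of unitary eigenoperators. We regard these two cases as known. We are not aware of an earlier proof of semifiniteness for general locally compact groups.

The weight $\varphi$ is a standard object in the theory of integrable actions \cite{CT77,Pa77}. The isometry in Lemma~\ref{lem:coarse} and the operator $\delta$ in Proposition~\ref{prop:invariant-weight} are modeled on the Galois isometry and the modular element in De Commer's work on Galois objects \cite{DC11}. The reduction to factors is well known for compact groups, see \cite{Wa89}. Once a trace is available, \eqref{eq:DM-general} follows by the Cauchy--Schwarz argument of \cite{EW25}, and Theorem~\ref{thm:C} follows by Stein's interpolation method \cite{St56}.

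Wendt \cite{Wen26} has developed the framework of \cite{EW25} further, still assuming an invariant trace. He shows that in that setting ergodicity and integrability are necessary for \eqref{eq:DM-positive}. We do not address optimal constants in Young's inequality; for convolution of functions, see \cite{WY26}.

\subsection*{Assumptions}

We let $\M\neq0$ be a von Neumann algebra on a Hilbert space $\cH$. The group $G$ is locally compact, with identity $e$ and left Haar measure $m$, and $\int_Gf(st)\dd s=\Delta(t)^{-1}\int_Gf(s)\dd s$. Actions are pointwise ultraweakly continuous, and $\M^H$ denotes the fixed point algebra of a subgroup $H$. Unless we say otherwise, $\alpha$ is an ergodic action ($\M^G=\C1$) satisfying \eqref{eq:integrable}. Among the main results, only Theorem~\ref{thm:B}(ii) uses countability assumptions.

\section{Affiliated operators and pointwise estimates}\label{sec:prelim}

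This section collects the facts on weights and on locally compact groups that we need. None of them involves the action.

\subsection{Weights}

Our reference is \cite[Chapters VII--IX]{Ta03}. For a normal weight $\phi$ we put $\mathfrak n_\phi=\{x:\phi(x^*x)<\infty\}$, and we let $\mathfrak m_\phi$ be the span of the positive elements of finite weight. The weight $\phi$ is ultraweakly lower semicontinuous, and $\phi(a^*\,\cdot\,a)$ is a normal positive functional for $a\in\mathfrak n_\phi$.

A positive self-adjoint operator is called invertible if its kernel is zero. Suppose that $\tau$ is an n.s.f.\ trace on $\M$. By the Radon--Nikodym theorem \cite{PT73}, the formula
\[
 \tau_A(y)=\sup_n\tau(A_n^{1/2}yA_n^{1/2}),\qquad A_n=A\,\one_{[1/n,n]}(A),
\]
gives a bijection from the positive invertible operators $A$ affiliated with $\M$ onto the n.s.f.\ weights on $\M$. The weight $\tau_A$ is a trace exactly when $A$ is affiliated with the center.

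\subsection{Admissibility}\label{subsec:admissibility}

Let $D$ be positive, invertible and affiliated with $\M$, and put $e_n=\one_{[1/n,n]}(D)$. Following \cite{EW25}, we call the elements of $\mathfrak m_{\tau_{D^{-1}}}$ \emph{admissible}. If $y\ge0$ is admissible, then the vectors $\xi_n=D^{-1/2}e_ny^{1/2}\in L^2(\M)$ have orthogonal increments, and $\|\xi_n\|_2^2\to\tau_{D^{-1}}(y)$. Hence $(\xi_n)$ converges in $L^2(\M)$. By linearity, the limit
\[
 D^{-1/2}yD^{-1/2}:=\lim_n\,(D^{-1/2}e_n)\,y\,(D^{-1/2}e_n)
\]
exists in $L^1(\M)$ for every admissible $y$, and its trace is $\tau_{D^{-1}}(y)$. Compressing the limit by $e_n$ returns the $n$-th term. Thus $y\mapsto\|D^{-1/2}yD^{-1/2}\|_1$ is a norm on the admissible elements, and $L^1(\M,D^{-1})$ denotes the completion.

\subsection{Local structure and pointwise estimates}

We use the Iwasawa--Glu\v skov splitting theorem in the following form.

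\begin{theorem}[{\cite[Theorem C]{HK15}}]\label{thm:splitting}
For every locally compact group $G$ there are a Lie group $L$, a compact group $K$ and a continuous open homomorphism $\iota\colon L\times K\to G$ with discrete kernel.
\end{theorem}

The next two lemmas bound the value of a function at a point by its $L^2$-norm. They will be applied to the factors $K$ and $L$, respectively. Compact groups and Euclidean balls carry their natural probability measures.

\begin{lemma}\label{lem:compact}
Let $K$ be a compact group and let $E\subseteq C(K)$ be a finite-dimensional subspace that is invariant under left translations. Then $|u(e)|^2\le\dim(E)\,\|u\|_2^2$ for all $u\in E$.
\end{lemma}

\begin{proof}
For an orthonormal basis $(u_i)$ of $E$, the function $\sum_i|u_i|^2$ does not depend on the basis. It is therefore translation invariant, and so equal to its integral $\dim E$. Now expand $u$ in the basis and apply the Cauchy--Schwarz inequality.
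\end{proof}

\begin{lemma}\label{lem:euclid}
Let $B$ be the closed unit ball of $\R^d$, let $u\in C(B)$ and let $j\ge1$. Suppose that for each $X\in B$ the function $t\mapsto u(tX)$ is $C^j$ on $[0,1]$, with $j$-th derivative bounded by $S$. Then
\[
 |u(0)|\le r^jS+2^j(j/r)^{d/2}\|u\|_{L^2(B)},\qquad 0<r\le1.
\]
\end{lemma}

\begin{proof}
The $j$-th finite difference of $t\mapsto u(tX)$ with step $r/j$ has modulus at most $(r/j)^jS$. Hence
\[
 |u(0)|\le r^jS+\sum_{i=1}^j\binom ji\,|u(irX/j)|,\qquad X\in B.
\]
Take the $L^2(B)$-norm in $X$, and use that $\|u(\lambda\,\cdot)\|_{L^2(B)}\le\lambda^{-d/2}\|u\|_{L^2(B)}$ for $0<\lambda\le1$.
\end{proof}

\section{Group actions}\label{sec:actions}

In the standard form of $\M$, the action is implemented by a strongly continuous unitary representation. In particular, $(s,x)\mapsto\alpha_s(x)$ is strong$^*$ continuous on bounded sets. For $f\in L^1(G)$ we write $\alpha_f(x)=\int_Gf(s)\alpha_s(x)\dd s$. This defines a normal map on $\M$, and
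\begin{equation}\label{eq:equicontinuous}
 \|\alpha_s(\alpha_f(x))-\alpha_f(x)\|\le\|f(s^{-1}\,\cdot\,)-f\|_1\,\|x\| .
\end{equation}
For a compact set $Q\subseteq G$ we abbreviate $\alpha_{\one_Q}$ to $\alpha_Q$. Limits over $Q$ refer to the compact subsets of $G$ ordered by inclusion.

\begin{proposition}\label{prop:weight}
Let $\alpha$ be any ergodic action. There is a normal faithful weight $\varphi$ on $\M$ such that
\begin{equation}\label{eq:average}
 \int_G\omega(\alpha_s(y))\dd s=\omega(1)\varphi(y),\qquad\omega\in\M_*^+,\ y\in\M_+ .
\end{equation}
It satisfies $\varphi\circ\alpha_t=\Delta(t)^{-1}\varphi$, and it is semifinite if and only if $\alpha$ is integrable. If $y\in\M_+$ and $\gamma$ is a real number with $0\le\gamma\le\varphi(y)$, then $(\gamma-\alpha_Q(y))_+\to0$ ultraweakly.
\end{proposition}

\begin{proof}
The net $(1+\alpha_Q(y))^{-1}$ decreases, and its limit is invariant because $\alpha_t\circ\alpha_Q=\alpha_{tQ}$. We may thus write the limit as $(1+\varphi(y))^{-1}1$ with $\varphi(y)\in[0,\infty]$.

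If $\varphi(y)<\infty$, then $\alpha_Q(y)$ increases to $\varphi(y)1$, and $(\gamma-\alpha_Q(y))_+\le\varphi(y)-\alpha_Q(y)$. If $\varphi(y)=\infty$, we use instead the inequalities
\[
 \omega(1)^2\le\omega(1+\alpha_Q(y))\,\omega\big((1+\alpha_Q(y))^{-1}\big),\qquad
 (\gamma-\alpha_Q(y))_+\le\gamma(1+\gamma)(1+\alpha_Q(y))^{-1}.
\]
In both cases we obtain \eqref{eq:average} and the last assertion.

For a normal state $\omega$ we have $\varphi=\sup_Q\omega\circ\alpha_Q$, so $\varphi$ is a normal weight. It is faithful since the integrand in \eqref{eq:average} is continuous, and the formula for $\varphi\circ\alpha_t$ follows by a change of variables. The ultraweak closure of $\mathfrak n_\varphi$ is then an invariant left ideal, so it equals $\M p$ for an invariant projection $p$. Thus $\varphi$ is semifinite if and only if $\mathfrak n_\varphi\ne0$, which is \eqref{eq:integrable}.
\end{proof}

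We call $\varphi$ the \emph{averaging weight} of $\alpha$. The next lemma uses it to turn weak convergence into norm convergence.

\begin{lemma}\label{lem:dini}
Let $a\in\mathfrak n_\varphi$ be such that $s\mapsto\alpha_s(a)$ is norm continuous, and let $0\le f\in L^1(G)$. If $(y_i)$ is a bounded net in $\M_+$ that tends to $0$ ultraweakly, then $\|a^*\alpha_f(y_i)a\|\to0$.
\end{lemma}

\begin{proof}
Put $z_i=a^*\alpha_f(y_i)a$ and let $\epsilon>0$. By \eqref{eq:equicontinuous} there is a compact neighborhood $V$ of $e$ such that $\|\alpha_s(z_i)-z_i\|\le\epsilon$ for all $s\in V$ and all $i$. Therefore
\[
 \|z_i\|\le\epsilon+m(V)^{-1}\|\alpha_V(z_i)\|\le\epsilon+m(V)^{-1}\varphi(z_i).
\]
Since $\varphi(a^*\alpha_f(\,\cdot\,)a)$ is a normal functional, we have $\varphi(z_i)\to0$.
\end{proof}

The restriction of $\alpha$ to an open subgroup need not be ergodic, but it is ergodic on suitable corners.

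\begin{lemma}\label{lem:open}
Let $H\subseteq G$ be an open subgroup, let $y\in\M_+$ with $\varphi(y)=1$, and put $b=\int_H\alpha_s(y)\dd s$. Then $b$ is a nonzero positive contraction in $\M^H$. For $0<\theta<1$, the projection $\one_{[\theta,1]}(b)$ is a sum of at most $1/\theta$ minimal projections of $\M^H$. If $q$ is one of these, then $H$ acts ergodically and integrably on $q\M q$, and the averaging weight $\varphi_q$ of this action satisfies
\[
 \varphi_q(qzq)\le\varphi(z),\qquad z\in\M_+ .
\]
\end{lemma}

\begin{proof}
The first claim is clear, and $\sum_{tH\in G/H}\alpha_t(b)=1$. Let $p\le\one_{[\theta,1]}(b)$ be a projection in $\M^H$. As $p\le b/\theta$, the sum $\sum_{tH\in G/H}\alpha_t(p)$ converges strongly. It is invariant, hence equal to a scalar $\nu(p)\le1/\theta$. The function $\nu$ is additive, and $\nu(p)\ge1$ if $p\neq0$. So $\one_{[\theta,1]}(b)$ dominates at most $1/\theta$ mutually orthogonal nonzero projections of $\M^H$, which proves the second claim.

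By minimality, $(q\M q)^H=\C q$. For compact $Q\subseteq H$ we have $\alpha_Q(qzq)=q\alpha_Q(z)q\le\varphi(z)q$, which gives the inequality. Finally, $qbq\ge\theta q$, so $qyq$ is a nonzero element of finite weight.
\end{proof}

\begin{lemma}\label{lem:coarse}
There is an injective normal $*$-homomorphism $\pi$ from $\M\vt\M'$ into $\mathcal B(L^2(G,\cH))$ such that $(\pi(x\otimes x')F)(s)=\alpha_s(x)x'F(s)$.
\end{lemma}

\begin{proof}
The formula defines $\pi$ on the algebraic tensor product. Let $\mathcal R$ be the von Neumann algebra generated by its range. Let $(\cH_\varphi,\pi_\varphi,\Lambda_\varphi)$ be the GNS construction of $\varphi$. By \eqref{eq:average},
\[
 U(\Lambda_\varphi(a)\otimes\xi)(s)=\alpha_s(a)\xi,\qquad a\in\mathfrak n_\varphi,\ \xi\in\cH,
\]
defines an isometry $U\colon\cH_\varphi\otimes\cH\to L^2(G,\cH)$, and $\pi(x\otimes x')U=U(\pi_\varphi(x)\otimes x')$. Hence $T\mapsto U^*TU$ is a normal $*$-homomorphism of $\mathcal R$ onto $\pi_\varphi(\M)\vt\M'\cong\M\vt\M'$. It suffices to show that it is injective, for then its inverse extends $\pi$.

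Choose positive contractions $a_i\in\mathfrak n_\varphi$ that tend strongly to $1$. For $f\in C_c(G)$ and $\xi\in\cH$,
\[
 \|f\otimes\xi-f\cdot U(\Lambda_\varphi(a_i)\otimes\xi)\|^2=\big\langle\alpha_{|f|^2}\big((1-a_i)^2\big)\xi,\xi\big\rangle\to0 .
\]
Multiplication by $f$ belongs to $\mathcal R'$. So the range of $U$ is cyclic for $\mathcal R'$, and therefore separating for $\mathcal R$.
\end{proof}

\section{Main results}

We first compare $\varphi(x^*x)$ with $\varphi(xx^*)$. From this comparison we deduce semifiniteness and Theorem~\ref{thm:B}(i). The remaining subsections treat the orthogonality relations, induction and Young's inequality.

\subsection{Regular elements}\label{subsec:regular}

In this subsection and the next we assume that there is a continuous, open and \emph{surjective} homomorphism $\iota\colon L\times K\to G$ with discrete kernel. Here $K$ is compact, and $L$ is a Lie group of dimension $d\ge0$, not necessarily connected. We suppress $\iota$ when $L$ and $K$ act on $\M$.

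Fix a Euclidean norm on the Lie algebra $\mathfrak l$ of $L$ such that $\exp$ is a diffeomorphism on a neighborhood of the closed unit ball $B$. Since $\iota$ is a local isomorphism and $\exp(B)\times K$ is compact, there is a constant $c_0$ such that
\begin{equation}\label{eq:measure}
 \int_B\int_Kf(\iota(\exp X,k))\dd k\dd X\le c_0\int_Gf(s)\dd s
\end{equation}
for all continuous $f\ge0$.

The kernel of $\iota$ is discrete and normal, so it centralizes the identity component of $L$. Hence $\Ad(\iota(l,k)):=\Ad(l)$ is a well-defined continuous representation of $G$ on $\mathfrak l$. For a compact set $C\subseteq G$ we put
\[
 \rho_n(C)=\sup\big(\{1\}\cup\{\|\Ad(s^{-1})\|:s\in C\cup C^2\cup\dots\cup C^n\}\big),\qquad
 \rho(C)=\lim_n\rho_n(C)^{1/n}.
\]
The limit exists in $[1,\infty)$ by submultiplicativity.

\begin{definition}
An element $x\in\M$ is \emph{regular} if it has the following two properties.
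\begin{enumerate}
\item There are finitely many $x_i\in\M$, and matrix coefficients $u_i$ of finite-dimensional representations of $K$, such that $\alpha_k(x)=\sum_iu_i(k)x_i$ for all $k\in K$.
\item For each $X\in\mathfrak l$ the map $t\mapsto\alpha_{\exp tX}(x)$ is smooth in norm, and its derivatives $\partial_X^jx$ at $t=0$ satisfy $\sup_{X\in B}\|\partial_X^jx\|<\infty$ for every $j$.
\end{enumerate}
A \emph{cutoff} is a regular positive contraction $c$ such that $ac=c$ for some regular positive contraction $a\in\mathfrak n_\varphi$.
\end{definition}

The regular elements form a $*$-algebra, and their orbit maps are norm continuous because $\iota$ is open. A cutoff $c=ca$ belongs to $\mathfrak n_\varphi$.

\begin{lemma}\label{lem:regular}
\leavevmode
\begin{enumerate}
\item There is a net of unital positive maps $P_i$ on $\M$ such that, for all $x\in\M$, the elements $P_i(x)$ are regular and converge strong$^*$ to $x$. Moreover, $P_i(\M^K)\subseteq\M^K$, and $\varphi\circ P_i=\lambda_i\varphi$ with positive scalars $\lambda_i\to1$.
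\item Let $b\in\M_+$ be regular and $K$-invariant, with $\varphi(b)<\infty$. Then $g(b)$ is a cutoff for every $g\in C_c^\infty((0,\infty))$ with $0\le g\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $P_i(x)=\int_L\int_Kf_i(l)|u_i(k)|^2\alpha_{lk}(x)\dd k\dd l$. Here the $f_i\in C_c^\infty(L)$ are probability densities whose supports shrink to $e$. The $u_i$ are matrix coefficients with $\|u_i\|_2=1$ such that $|u_i|^2\dd k$ tends weakly to the point mass at $e$; they exist by the Peter--Weyl theorem. Regularity follows by moving translations onto $f_i$ and $|u_i|^2$. The other claims are immediate, with $\lambda_i=\int_Lf_i(l)\Delta(\iota(l,e))^{-1}\dd l$.

(ii) The element $g(b)$ is $K$-invariant. Write $g(b)=\int_\R\hat g(\lambda)e^{i\lambda b}\dd\lambda$ with $\hat g$ a Schwartz function. For $b(t)=\alpha_{\exp tX}(b)$, Duhamel's formula reads
\[
 \frac{\mathrm d}{\mathrm dt}e^{i\lambda b(t)}=i\lambda\int_0^1e^{i\lambda vb(t)}\,b'(t)\,e^{i\lambda(1-v)b(t)}\dd v .
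\]
Iterating it gives $\|\partial_X^je^{i\lambda b}\|=O((1+|\lambda|)^j)$, uniformly for $X\in B$. Hence $g(b)$ is regular. Choose $\tilde g\in C_c^\infty((0,\infty))$ with $0\le\tilde g\le1$ and $\tilde gg=g$, and put $a=\tilde g(b)$. Then $a$ is regular and $a\,g(b)=g(b)$. Since $a^2$ is dominated by a multiple of $b$, we have $a\in\mathfrak n_\varphi$.
\end{proof}

\subsection{Products of translates}

The next estimate is the main step. The compact factor $K$ contributes only a polynomial loss, so the exponential rate does not depend on $x$.

\begin{proposition}\label{prop:sobolev}
Let $x$ be regular, let $C\subseteq G$ be compact, and let $\epsilon>0$ and $\Theta>\rho(C)^d$. For all sufficiently large $n$, every product
\[
 w=\alpha_{t_n}(x)\cdots\alpha_{t_1}(x)\,x,\qquad t_i\in C^i,
\]
satisfies $\|w\|^2\le\epsilon^n+\Theta^n\varphi(ww^*)$.
\end{proposition}

\begin{proof}
Put $R=\max\{1,\|x\|\}$. Choose $\lambda>\rho(C)$ with $\lambda^d<\Theta$, and then choose $j\ge1$ with $R^2(\rho(C)/\lambda)^{2j}<\epsilon$. Fix unit vectors $\xi,\eta\in\cH$ and define
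\[
 F(X,k)=\langle\alpha_{\exp X}(\alpha_k(w))\xi,\eta\rangle,\qquad X\in B,\ k\in K.
\]
Since $|\langle\alpha_s(w)\xi,\eta\rangle|^2\le\langle\alpha_s(ww^*)\eta,\eta\rangle$, it follows from \eqref{eq:measure} and \eqref{eq:average} that
\begin{equation}\label{eq:L2}
 \int_B\int_K|F(X,k)|^2\dd k\dd X\le c_0\,\varphi(ww^*).
\end{equation}

We first treat the variable $k$. By regularity there is a finite-dimensional space $E\subseteq C(K)$, invariant under left and right translations, such that $k\mapsto\alpha_k(x)$ lies in $E\otimes\M$. For $s=\iota(l,k')$ we have $\alpha_k(\alpha_s(x))=\alpha_l(\alpha_{kk'}(x))$, so the same space $E$ works for every translate of $x$. Consequently $F(X,\cdot\,)$ lies in the span of the products of $n+1$ elements of $E$. This span is translation invariant. As $C(K)$ is commutative, its dimension is at most $(n+2)^{\dim E}$. By Lemma~\ref{lem:compact} and \eqref{eq:L2}, the function $u=F(\,\cdot\,,e)$ satisfies
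\begin{equation}\label{eq:L2u}
 \|u\|_{L^2(B)}^2\le c_0\,(n+2)^{\dim E}\varphi(ww^*).
\end{equation}

Next we treat the variable $X$. Let $N\ge1$ bound $\|\partial_X^ix\|$ for all $X\in B$ and $1\le i\le j$. We have $\partial_X^i(\alpha_s(x))=\alpha_s(\partial^i_{\Ad(s^{-1})X}x)$, and $\partial_X^i$ is homogeneous of degree $i$ in $X$. So for $X\in B$ the $i$-th derivative of each factor of $w$ has norm at most $N\rho_n(C)^i$. By the Leibniz rule, $\partial_X^jw$ is a sum of $(n+1)^j$ products. In each of them at most $j$ factors are differentiated, with total order $j$. Thus the $j$-th derivative of $t\mapsto u(tX)$ is bounded by
\[
 S_n=(n+1)^jN^j\rho_n(C)^jR^{n+1}.
\]

Apply Lemma~\ref{lem:euclid} with $r=\lambda^{-n}$, insert \eqref{eq:L2u}, and take the supremum over $\xi$ and $\eta$. This gives
\[
 \|w\|^2\le2\lambda^{-2nj}S_n^2+\big(2\cdot4^jj^dc_0\,(n+2)^{\dim E}\lambda^{nd}\big)\,\varphi(ww^*).
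\]
The $n$-th root of the first term tends to $R^2(\rho(C)/\lambda)^{2j}<\epsilon$. The $n$-th root of the coefficient of $\varphi(ww^*)$ tends to $\lambda^d<\Theta$. Neither quantity depends on $t_1,\dots,t_n$, so the claim follows.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $x\neq0$ be regular, and let $h\in C_c(G)$ have support $C$ and satisfy $0\le h\le1$. Suppose that
\begin{equation}\label{eq:expanding}
 x^*\alpha_h(x^*x)\,x\ge\gamma\,x^*x
\end{equation}
for some $\gamma>0$. Then $\gamma\le\rho(C)^d\varphi(xx^*)$.
\end{proposition}

\begin{proof}
We may assume that $\varphi(xx^*)<\infty$. Put $w_0=x$ and
\[
 w_n(s_1,\dots,s_n)=\alpha_{s_1}\big(w_{n-1}(s_2,\dots,s_n)\big)\,x=\alpha_{s_1\cdots s_n}(x)\cdots\alpha_{s_1}(x)\,x .
\]
The elements $T_n=\int_{G^n}h(s_1)\cdots h(s_n)\,w_n^*w_n\dd s_1\cdots\mathrm ds_n$ satisfy $T_0=x^*x$ and $T_n=x^*\alpha_h(T_{n-1})x$. By \eqref{eq:expanding} and induction, $T_n\ge\gamma^nx^*x$. Hence
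\begin{equation}\label{eq:lower}
 \gamma^n\|x\|^2\le\int_{C^n}\|w_n\|^2\dd s_1\cdots\mathrm ds_n .
\end{equation}

Now fix $s_2,\dots,s_n$ and write $v=w_{n-1}(s_2,\dots,s_n)$. The leftmost factor of $v$ is a translate of $x$, so $\varphi(vv^*)<\infty$, and $\varphi(v\,\cdot\,v^*)$ is a normal positive functional. The semi-invariance of $\varphi$, the substitution $s=s_1^{-1}$ and \eqref{eq:average} give
\begin{align*}
 \int_G\varphi(w_nw_n^*)\dd s_1
 &=\int_G\Delta(s_1)^{-1}\varphi\big(v\,\alpha_{s_1^{-1}}(xx^*)\,v^*\big)\dd s_1\\
 &=\int_G\varphi\big(v\,\alpha_s(xx^*)\,v^*\big)\dd s=\varphi(xx^*)\,\varphi(vv^*).
\end{align*}
Integrating successively over $s_1,\dots,s_n$, we find that $\varphi(w_nw_n^*)$ has integral $\varphi(xx^*)^{n+1}$.

Let $\Theta>\rho(C)^d$, and choose $\epsilon>0$ with $\epsilon\,m(C)<\gamma$. By \eqref{eq:lower} and Proposition~\ref{prop:sobolev},
\[
 \gamma^n\|x\|^2\le(\epsilon\,m(C))^n+\Theta^n\varphi(xx^*)^{n+1}
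\]
for all large $n$. Therefore $\gamma\le\Theta\varphi(xx^*)$. It remains to let $\Theta$ decrease to $\rho(C)^d$.
\end{proof}

We now remove the regularity assumption. Note the order of the quantifiers: the set $C$ is chosen before $x$.

\begin{proposition}\label{prop:comparison}
Let $c$ be a cutoff, let $y\in\M_+$, and let $0<\gamma<\varphi(y)$. Then there is a compact set $C\subseteq G$ such that
\[
 \gamma\le\rho(C)^d\,\varphi(xx^*)\qquad\text{for all }x\in c\M\text{ with }x^*x=y.
\]
\end{proposition}

\begin{proof}
Let $a$ be as in the definition of a cutoff. Choose $\epsilon>0$ with $\gamma+2\epsilon\le\varphi(y)$, and fix a probability density $f\in C_c(G)$. By Proposition~\ref{prop:weight}, the bounded net $y_Q=(\gamma+2\epsilon-\alpha_Q(y))_+$ tends to $0$ ultraweakly. By Lemma~\ref{lem:dini} we can fix $Q$ with $\|a\,\alpha_f(y_Q)\,a\|\le\epsilon$. The function $h=f*\one_Q$ lies in $C_c(G)$ and satisfies $0\le h\le1$. Since $\alpha_h=\alpha_f\circ\alpha_Q$, we have
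\[
 \alpha_h(y)\ge\gamma+2\epsilon-\alpha_f(y_Q).
\]
Let $C$ be the support of $h$.

Suppose that $x=cv$ and $x^*x=y$. The elements $x_i=cP_i(v)$ are regular and uniformly bounded, and they converge strong$^*$ to $x\neq0$. Hence $z_i=|y-x_i^*x_i|$ tends to $0$ strongly. By Lemma~\ref{lem:dini}, we eventually have $\|a\,\alpha_h(z_i)\,a\|\le\epsilon$ and $x_i\ne0$. For such $i$, the relations $x_i^*x_i\ge y-z_i$ and $x_i=ax_i$ give
\[
 x_i^*\alpha_h(x_i^*x_i)\,x_i
 \ge(\gamma+2\epsilon)\,x_i^*x_i-x_i^*a\big(\alpha_f(y_Q)+\alpha_h(z_i)\big)a\,x_i
 \ge\gamma\,x_i^*x_i .
\]
Proposition~\ref{prop:growth} now yields $\gamma\le\rho(C)^d\varphi(x_ix_i^*)$. Since $\varphi(c\,\cdot\,c)$ is a normal functional,
\[
 \varphi(x_ix_i^*)=\varphi\big(c\,P_i(v)P_i(v)^*c\big)\to\varphi(cvv^*c)=\varphi(xx^*).\qedhere
\]
\end{proof}

\subsection{Semifiniteness}

From now on $G$ is again an arbitrary locally compact group.

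\begin{theorem}\label{thm:semifinite}
The von Neumann algebra $\M$ is semifinite and injective.
\end{theorem}

\begin{proof}
The central projection onto the semifinite part of $\M$ is invariant. So if $\M$ is not semifinite, it is of type III. Suppose that this is the case.

Let $H$ be the open image of the homomorphism in Theorem~\ref{thm:splitting}. By Lemma~\ref{lem:open}, applied with a small $\theta$, the group $H$ acts ergodically and integrably on a nonzero corner $q\M q$. This corner is again of type III. After replacing $(G,\M)$ by $(H,q\M q)$, we are in the setting of Section~\ref{subsec:regular}.

Take a nonzero positive element of finite weight, average it over $K$, and apply one of the maps $P_i$. After scaling, we obtain a regular, $K$-invariant $b\in\M_+$ with $\|b\|=1$ and $\varphi(b)<\infty$. The projection $p=\one_{[1/2,1]}(b)$ satisfies $0<\varphi(p)<\infty$, and Lemma~\ref{lem:regular}(ii) provides a cutoff $c$ with $cp=p$. Let $C$ be given by Proposition~\ref{prop:comparison} for $y=p$ and $\gamma=\varphi(p)/2$.

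In an algebra of type III every nonzero projection is properly infinite. Hence there are $v_1,v_2,\ldots\in\M$ with $v_n^*v_n=p$ and $\sum_nv_nv_n^*\le p$. Then $v_n=cv_n$, so
\[
 \varphi(v_nv_n^*)\ge\tfrac12\,\rho(C)^{-d}\varphi(p)>0\qquad\text{for all }n.
\]
This contradicts $\sum_n\varphi(v_nv_n^*)\le\varphi(p)<\infty$. Thus the original algebra $\M$ is semifinite.

For injectivity, let $x_1,\dots,x_n\in\M$ and $x_1',\dots,x_n'\in\M'$. The map $s\mapsto\sum_i\alpha_s(x_i)x_i'$ is strongly continuous. Testing on functions supported near $e$ and using Lemma~\ref{lem:coarse}, we obtain
\[
 \Big\|\sum_ix_ix_i'\Big\|\le\Big\|\pi\Big(\sum_ix_i\otimes x_i'\Big)\Big\|=\Big\|\sum_ix_i\otimes x_i'\Big\|_{\min}.
\]
By Effros and Lance \cite{EL77}, this inequality characterizes semidiscrete von Neumann algebras, and these are injective.
\end{proof}

\subsection{Groups that are locally of type R}

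Compactly generated nilpotent groups have arbitrarily small compact normal subgroups with Lie quotients \cite{HLM82}, and so do groups with small invariant neighborhoods \cite{GM71}. In the first case the adjoint representation of each quotient is unipotent, and in the second case it is bounded. So nilpotent groups and groups with small invariant neighborhoods are locally of type R. The next theorem proves Theorem~\ref{thm:B}(i).

\begin{theorem}\label{thm:trace}
If $G$ is locally of type R, then $\varphi$ is an invariant trace.
\end{theorem}

\begin{proof}
Lie groups of type R are unimodular. The modular function is compatible with passing to open subgroups and to quotients by compact normal subgroups. So $G$ is unimodular and $\varphi$ is invariant. It remains to show that $\varphi(x^*x)\le\varphi(xx^*)$ for all $x\in\M$. We do this in three steps.

\emph{Step 1: $G$ is a Lie group of type R.} Take $L=G$ and $K=\{e\}$ in Section~\ref{subsec:regular}. The theorem of Berger and Wang \cite{BW92} states that for a bounded set $\Sigma$ of matrices,
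\[
 \lim_n\,\sup_{A\in\Sigma^n}\|A\|^{1/n}=\limsup_n\,\sup_{A\in\Sigma^n}\operatorname{spr}(A)^{1/n},
\]
where $\operatorname{spr}$ is the spectral radius. Hence $\rho(C)=1$ for every compact $C$. By Proposition~\ref{prop:comparison}, the desired inequality holds whenever $x\in c\M$ for a cutoff $c$.

Let $u\in\M$ be a contraction, let $y\in\M_+$ with $\varphi(y)<\infty$, and put $b=P_i(y)$. Choose $g_n\in C_c^\infty((0,\infty))$ with $\one_{[1/n,n]}\le g_n\le1$. Applying the inequality to $g_n(b)b^{1/2}u$ gives
\[
 \varphi\big(u^*g_n(b)^2b\,u\big)\le\varphi\big(g_n(b)^2b\big)\le\lambda_i\varphi(y).
\]
By lower semicontinuity, first in $n$ and then in $i$, we get $\varphi(u^*yu)\le\varphi(y)$. This is trivially true also when $\varphi(y)=\infty$. For arbitrary $x$ with polar decomposition $x=u|x|$ we have $x^*x=u^*(xx^*)u$, which completes this step.

\emph{Step 2: $G$ has arbitrarily small compact normal subgroups $N$ such that $G/N$ is a Lie group of type R.} Let $E_N\colon\M\to\M^N$ be the average over $N$, so that $\varphi\circ E_N=\varphi$. The group $G/N$ acts ergodically and integrably on $\M^N$, with averaging weight $\varphi|_{\M^N}$. By Step 1 and the Kadison--Schwarz inequality,
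\[
 \varphi\big(E_N(x)^*E_N(x)\big)=\varphi\big(E_N(x)E_N(x)^*\big)\le\varphi(E_N(xx^*))=\varphi(xx^*).
\]
As $N$ shrinks to $\{e\}$ we have $E_N(x)\to x$ strong$^*$, and we conclude by lower semicontinuity.

\emph{Step 3: the general case.} Let $H$ run through the directed set of compactly generated open subgroups of $G$. Every compact set lies in one of them. Fix $y\in\M_+$ with $\varphi(y)=1$. Then $b_H=\int_H\alpha_s(y)\dd s$ increases to $1$, so $q_H=\one_{[2/3,1]}(b_H)$ tends strongly to $1$. By Lemma~\ref{lem:open}, $q_H$ is eventually a minimal projection of $\M^H$. By Step 2, $\varphi_{q_H}$ is then a trace. Put $x_H=q_Hxq_H$. For a compact set $Q\subseteq H$ we obtain
\[
 \|\alpha_Q(x_H^*x_H)\|\le\varphi_{q_H}(x_H^*x_H)=\varphi_{q_H}(x_Hx_H^*)\le\varphi_{q_H}(q_Hxx^*q_H)\le\varphi(xx^*).
\]
Taking the limit over $H$ gives $\|\alpha_Q(x^*x)\|\le\varphi(xx^*)$. Taking the supremum over $Q$ finishes the proof.
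\end{proof}

\subsection{The orthogonality relations}

By Theorem~\ref{thm:semifinite} we can fix an n.s.f.\ trace $\tau$ on $\M$. Define $D$ and $J_s$ by
\[
 \varphi=\tau_{D^{-1}},\qquad\tau\circ\alpha_s^{-1}=\tau_{J_s}.
\]
The operators $J_s$ are affiliated with the center. For every positive invertible $A$ affiliated with $\M$ we have
\begin{equation}\label{eq:transform}
 \tau_A\circ\alpha_s^{-1}=\tau_{J_s\alpha_s(A)} .
\end{equation}
As before, $e_n=\one_{[1/n,n]}(D)$. For $y\in e_n\M e_n$ and $z\in\C$, we write $D^zyD^z$ for the bounded operator $(D^ze_n)y(D^ze_n)$.

\begin{lemma}\label{lem:L1}
Let $x\in L^1(\M)$ and $y\in e_n\M e_n\cap L^1(\M)$. There is a continuous function $\Phi\ge0$ on $G$ with $\int_G\Phi\dd m\le\|x\|_1\|y\|_1$ such that
\[
 \big|\tau\big(x\,u\,\alpha_s(D^{1/2}yD^{1/2})\big)\big|\le\Phi(s)
\]
for all $s\in G$ and all central unitaries $u\in\M$.
\end{lemma}

\begin{proof}
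Write $x=\xi\eta^*$ with $\|\xi\|_2^2=\|\eta\|_2^2=\|x\|_1$. Let $y=v|y|$ be the polar decomposition, and put $a=D^{1/2}e_nv|y|^{1/2}$ and $b=D^{1/2}e_n|y|^{1/2}$. Then $D^{1/2}yD^{1/2}=ab^*$ and $\varphi(aa^*)=\varphi(bb^*)=\|y\|_1$. By the Cauchy--Schwarz inequality in $L^2(\M)$, the pointwise bound holds with
\[
 \Phi(s)=\tau\big(\eta^*\alpha_s(aa^*)\eta\big)^{1/2}\,\tau\big(\xi^*\alpha_s(bb^*)\xi\big)^{1/2}.
\]
By \eqref{eq:average}, each of the two factors has norm $(\|x\|_1\|y\|_1)^{1/2}$ in $L^2(G)$.
\end{proof}

\begin{proposition}\label{prop:invariant-weight}
There is a positive invertible operator $\delta$ affiliated with $\M$ which commutes with $D$ and satisfies $\alpha_s(\delta)=\Delta(s)^{-1}\delta$ for all $s\in G$. Up to a scalar, $\tau_{\delta D^{-1}}$ is the only invariant n.s.f.\ weight on $\M$.
\end{proposition}

\begin{proof}
For $t\in\R$ let $\mathcal U_t$ be the set of unitaries $u\in\M$ with $\alpha_s(u)=\Delta(s)^{-it}u$ for all $s$. Fix $y\in\M_+$ with $\varphi(y)=1$, and consider the weak integrals
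\[
 z_t=\int_G\Delta(s)^{it}\alpha_s(y)\dd s .
\]
They are contractions, they satisfy $\alpha_s(z_t)=\Delta(s)^{-it}z_t$, and $z_t\to1$ weakly as $t\to0$. By ergodicity, $z_t^*z_t$ and $z_tz_t^*$ are scalars. So $z_t/\|z_t\|\in\mathcal U_t$ for small $t$, and these unitaries tend strongly to $1$.

Since $\mathcal U_t\,\mathcal U_{t'}\subseteq\mathcal U_{t+t'}$, every $\mathcal U_t$ is nonempty. By ergodicity, its elements are scalar multiples of one another. Thus $t\mapsto\mathcal U_t$ is a continuous projective unitary representation of $\R$. Every such representation lifts to a strongly continuous unitary representation \cite{Ba54}. By Stone's theorem we obtain $\delta$ with $\delta^{it}\in\mathcal U_t$, that is, $\alpha_s(\delta)=\Delta(s)^{-1}\delta$.

Conjugation by $\delta^{it}$ commutes with $\alpha$, so it preserves $\varphi$ by \eqref{eq:average}. It therefore fixes $D$. By \eqref{eq:transform} and $\varphi\circ\alpha_s^{-1}=\Delta(s)\varphi$ we have
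\begin{equation}\label{eq:D-transform}
 J_s\,\alpha_s(D^{-1})=\Delta(s)D^{-1}.
\end{equation}
Hence $A=\delta D^{-1}$ satisfies $J_s\alpha_s(A)=A$, which means that $\tau_A$ is invariant. If $\tau_{A'}$ is another invariant n.s.f.\ weight, then $(A')^{it}A^{-it}$ is fixed by $\alpha$ for every $t$, because $J_s$ is central. These unitaries are therefore scalars, and $A'$ is a multiple of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first and last assertions are Theorem~\ref{thm:semifinite} and Proposition~\ref{prop:invariant-weight}. By \eqref{eq:average}, the identity \eqref{eq:DM-positive} is equivalent to $\tau_{D^{-1}}=\varphi$, which gives the existence and uniqueness of $D$. The relation \eqref{eq:DM-covariance} is \eqref{eq:D-transform}.

Let $x\in L^1(\M)$, let $y$ be admissible, and put $\tilde y=D^{-1/2}yD^{-1/2}$. The integral formula in \eqref{eq:DM-general} follows from \eqref{eq:DM-positive} by sesquilinearity. Lemma~\ref{lem:L1}, applied to $e_n\tilde y^*e_n$, gives
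\[
 \|\br{x}{e_nye_n}\|_1\le\|x\|_1\|\tilde y\|_1 .
\]
Since $\br{x}{e_nye_n}\to\br{x}{y}$ pointwise, Fatou's lemma yields the inequality in \eqref{eq:DM-general}. The bracket therefore extends by continuity to $y\in L^1(\M,D^{-1})$, with values in $L^1(G)$, and \eqref{eq:DM-general} persists.
\end{proof}

\subsection{Reduction to factors}\label{subsec:induction}

In this subsection $G$ is second countable and all von Neumann algebras have separable predual. Given an action $\beta$ of a closed subgroup $H$ on $\cN$, the induced action is left translation on
\[
 \Ind_H^G\cN=\{y\in L^\infty(G,\cN):y(st)=\beta_t^{-1}(y(s))\text{ for }t\in H\}.
\]
A Borel section identifies this algebra with $L^\infty(G/H)\vt\cN$. We fix a continuous function $\varrho>0$ on $G$ with $\varrho(st)=\Delta_H(t)\Delta(t)^{-1}\varrho(s)$ for $t\in H$. By \cite[Section 2.6]{Fo95} there is a quasi-invariant measure $\mu$ on $G/H$ such that
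\begin{equation}\label{eq:quotient}
 \int_Gf\varrho\dd m=\int_{G/H}\int_Hf(st)\dd t\dd\mu(sH),\qquad
 \mathrm d\mu(gsH)=\frac{\varrho(gs)}{\varrho(s)}\dd\mu(sH).
\end{equation}

\begin{lemma}\label{lem:induction}
Let $\cN$ be a factor with an n.s.f.\ trace $\kappa$, let $\beta$ be an action of $H$ on $\cN$, and write $\kappa\circ\beta_t=\chi(t)\kappa$.
\begin{enumerate}
\item The induced action is ergodic and integrable if and only if $\beta$ is.
\item The induced action has an invariant n.s.f.\ trace if and only if $\chi=\Delta|_H/\Delta_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The fixed points of the induced action are the constant functions with values in $\cN^H$. So one action is ergodic if and only if the other is. In that case, let $\varphi$ and $\varphi_\beta$ be their averaging weights, and let $\omega$ be a normal state on $\cN$. Apply \eqref{eq:average} to the state $y\mapsto\int_Gf(s)\omega(y(s))\dd s$, where $f$ is a probability density. Together with \eqref{eq:quotient}, this gives
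\[
 \varphi(y)=\int_G\omega(y(s^{-1}))\dd s=\int_G\frac{\omega(y(s))}{\Delta(s)}\dd s
 =\int_{G/H}\frac{\varphi_\beta(y(s))}{\Delta(s)\varrho(s)}\dd\mu(sH).
\]
Thus $\varphi$ is finite on a nonzero positive element if and only if $\varphi_\beta$ is.

(ii) Since $\cN$ is a factor, the n.s.f.\ traces on $\Ind_H^G\cN$ are exactly the weights
\[
 \tau^r(y)=\int_{G/H}\frac{r(s)\,\kappa(y(s))}{\varrho(s)}\dd\mu(sH).
\]
Here $r>0$ is a Borel function on $G$, determined almost everywhere, such that the integrand is constant on cosets. This means that $r(st)=\chi(t)\Delta_H(t)\Delta(t)^{-1}r(s)$ for $t\in H$. By \eqref{eq:quotient}, composing $\tau^r$ with translation by $g\in G$ replaces $r$ by $r(g\,\cdot\,)$. So $\tau^r$ is invariant if and only if $r$ is essentially constant. Such an $r$ exists if and only if $\chi\Delta_H=\Delta|_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
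By Mackey's point realization theorem \cite{Ma62}, the center $\mathcal Z$ of $\M$ is equivariantly isomorphic to $L^\infty(T,\nu)$ for a standard Borel $G$-space $T$ with a quasi-invariant probability measure $\nu$. Extend the state $\nu$ on $\mathcal Z$ to a normal state $\omega$ on $\mathcal B(\cH)$. Let $f$ be a probability density on $G$, and let $\omega_f$ be the vector state of $f^{1/2}\in L^2(G)$.

By Lemma~\ref{lem:coarse}, $(\omega_f\otimes\omega)\circ\pi$ restricts to a normal state on $\mathcal Z\vt\mathcal Z$. It is thus given by a probability measure $\sigma\ll\nu\times\nu$. On rectangles,
\[
 \sigma(A\times A')=\int_Gf(s)\,\nu(sA\cap A')\dd s .
\]
So $\sigma$ is the image of $fm\times\nu$ under $(s,t)\mapsto(s^{-1}t,t)$, and it is concentrated on the orbit equivalence relation. This relation therefore has positive measure for $\nu\times\nu$. By Fubini's theorem some orbit has positive measure, and by ergodicity it is conull. Stabilizers in standard Borel $G$-spaces are closed \cite[Section 2.1]{Zi84}. Hence $\mathcal Z\cong L^\infty(G/H)$ for a closed subgroup $H$.

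Takesaki's imprimitivity theorem \cite[Section 10]{Ta73} states that an action whose center contains a unital equivariant copy of $L^\infty(G/H)$ is induced from an action $(\cN,\beta)$ of $H$, with that copy corresponding to the scalar-valued functions. In our case the copy is the whole center, so $\cN$ is a factor. Since $\M\cong L^\infty(G/H)\vt\cN$, Theorem~\ref{thm:semifinite} shows that $\cN$ is semifinite and injective. Injective factors of type II with separable predual are hyperfinite \cite{Co76}. The remaining claims follow from Lemma~\ref{lem:induction}.
\end{proof}

\subsection{Young's convolution inequality}\label{subsec:young}

Let $p,q,r$ be as in Theorem~\ref{thm:C}, and denote conjugate exponents by primes. By the definition of $J_s$,
\begin{equation}\label{eq:isometry}
 \|J_s^{1/t}\alpha_s(y)\|_t=\|y\|_t,\qquad y\in\M\cap L^t(\M),\ 1\le t\le\infty .
\end{equation}
Let $x\in L^p(\M)$, and let $y\in e_n\M e_n\cap L^q(\M)$ for some $n$. As $q\le p'$, we have $y\in L^{p'}(\M)$. So by \eqref{eq:isometry} and H\"older's inequality,
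\[
 F(s)=\tau\big(x\,J_s^{1/p'}\alpha_s(D^{\frac1{2r}}yD^{\frac1{2r}})\big)
\]
is a bounded function on $G$. We will show that $\|F\|_r\le\|x\|_p\|y\|_q$. The elements $y$ under consideration form a dense subspace of $L^q(\M)$, so the map $y\mapsto F$ then extends uniquely to a bounded map $L^q(\M)\to L^r(G)$. This extension, evaluated at $y^*$, is the function in Theorem~\ref{thm:C}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $r=1$, then $p=q=1$ and Lemma~\ref{lem:L1} applies. Let $r>1$, put $\theta=1/r$, and define $\sigma\in[0,1]$ by $1/p=\theta+(1-\theta)\sigma$. Then
\[
 1/q=\theta+(1-\theta)(1-\sigma),\qquad1/p'=(1-\theta)(1-\sigma).
\]
Let $x=u|x|$ and $y=v|y|$ be the polar decompositions. Approximating $|x|$ and $|y|$ from below by step functions of themselves approximates $F$ uniformly. By Fatou's lemma we may therefore assume that $|x|$ and $|y|$ have finite spectrum, so that their supports have finite trace. We also normalize $\|x\|_p=\|y\|_q=1$. For $0\le\operatorname{Re}z\le1$ put
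\begin{gather*}
 x_z=u|x|^{p(z+(1-z)\sigma)},\qquad y_z=v|y|^{q(z+(1-z)(1-\sigma))},\qquad Y_z=D^{z/2}y_zD^{z/2},\\
 F_z(s)=\tau\big(x_z\,J_s^{(1-z)(1-\sigma)}\alpha_s(Y_z)\big),
\end{gather*}
where the powers of $|x|$ and $|y|$ are taken on their supports. Then $F_\theta=F$.

The maps $z\mapsto x_z$ and $z\mapsto Y_z$ are entire with values in $\M\cap L^1(\M)$, and they are bounded on the strip. Put $f_z(\lambda)=\lambda^{(1-z)(1-\sigma)}/(1+\lambda)$, so that $|f_z|\le1$ on $(0,\infty)$. Then
\[
 F_z(s)=\tau\big(x_zf_z(J_s)\,\alpha_s(Y_z)\big)+\tau\big(\alpha_s^{-1}(x_zf_z(J_s))\,Y_z\big).
\]
The cocycle derivative $(s,t)\mapsto J_s^{it}$ is strongly continuous \cite[Section X.1]{Ta03}, and hence so is $s\mapsto f_z(J_s)$. It follows that $F_z(s)$ is uniformly bounded, continuous in each variable, and analytic in $z$ in the interior of the strip.

If $\operatorname{Re}z=0$, then H\"older's inequality and \eqref{eq:isometry} give $\|F_z\|_\infty\le\|x_z\|_{1/\sigma}\|y_z\|_{1/(1-\sigma)}\le1$. If $\operatorname{Re}z=1$, then the power of $J_s$ is a central unitary, and Lemma~\ref{lem:L1} gives $\|F_z\|_1\le\|x_z\|_1\|y_z\|_1=1$.

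Let $g$ be a compactly supported simple function with $\|g\|_{r'}=1$, and put $g_z=\operatorname{sgn}(g)|g|^{r'(1-z)}$. The function $z\mapsto\int_Gg_zF_z\dd m$ is bounded and continuous on the strip and analytic inside. Its modulus is at most $1$ on the boundary. By the three lines theorem, $|\int_GgF\dd m|\le1$. Hence $\|F\|_r\le1$.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples satisfy the hypotheses of Theorem~\ref{thm:A} but not those of \cite{EW25}. We then give an application and discuss the hypotheses.

\subsection{An action of \texorpdfstring{$\mathrm{SL}_2(\R)$}{SL(2,R)} with no invariant trace}

Let $G=\mathrm{SL}_2(\R)$, and let $H$ be the subgroup of upper triangular matrices with positive diagonal. Then $H$ is isomorphic to the $ax+b$ group, so it has an irreducible square-integrable representation $\pi$. Conjugation by $\pi$ is an ergodic and integrable action of $H$ on $\mathcal B(\cH_\pi)$, and it preserves $\Tr$.

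By Lemma~\ref{lem:induction}, the induced action of $G$ on $L^\infty(G/H)\vt\mathcal B(\cH_\pi)$ is ergodic and integrable. It has no invariant n.s.f.\ trace, because $G$ is unimodular and $H$ is not. Since $G$ has no nontrivial characters, no trace is even invariant up to scalars. So the operators $J_s$ in \eqref{eq:DM-covariance} cannot all be made scalar.

\subsection{A trace-scaling action on a factor}

Let $K=\prod_{k\in\Z}\mathrm U(2)$, and let $V_k=\C^2$ be the defining representation of the $k$-th factor. For $n\in\Z$ put
\[
 \cH_n=\bigoplus_{j\le n}V_j\otimes V_{j+1}\otimes\dots\otimes V_{n-1},
\]
where the summand with $j=n$ is $\C$. Then $\cH_{n+1}=(\cH_n\otimes V_n)\oplus\C$. The embeddings $x\mapsto(x\otimes1)\oplus0$ of the compact operators $\mathcal K(\cH_n)$ into $\mathcal K(\cH_{n+1})$ are $K$-equivariant and compatible with the traces $2^{-n}\Tr$. Let $\tau$ be the resulting trace on the inductive limit, and let $\M$ be the von Neumann algebra generated in its GNS representation.

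The algebra $\M$ is a factor, since the trace on each $\mathcal K(\cH_n)$ is unique up to a scalar. The projections $p_j$ onto the $j$-th summands satisfy $\sum_{j\in\Z}p_j=1$ and $\tau(p_j)=2^{-j}$. So $\M$ is of type $\mathrm{II}_\infty$.

The shift $V_k\to V_{k+1}$ gives unitaries $\cH_n\to\cH_{n+1}$ that are compatible with the embeddings. They define an automorphism $\theta$ of $\M$ with $\theta(p_j)=p_{j+1}$ and $\tau\circ\theta=\tau/2$. Together with the action of $K$, this gives an action of the unimodular amenable group $G=K\rtimes\Z$.

The summands of $\cH_n$ are pairwise inequivalent irreducible representations of $K$. Averaging over $K$ and using Schur's lemma, we see that $\M^K$ is generated by the $p_j$. Hence the action of $G$ is ergodic. If $m(K)=1$, then $\int_G\alpha_s(p_j)\dd s=1$ for all $j$, so the action is integrable and $\varphi(p_j)=1$. By \eqref{eq:DM-covariance}, $D$ is affiliated with $\M^K$, and therefore
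\[
 D=\sum_{j\in\Z}2^{-j}p_j .
\]
Thus $D$ is unbounded although $G$ is unimodular. By \cite[Theorem 1]{EW25}, this cannot happen for an invariant trace.

\subsection{Dual cocycles}

Let $\Omega\in\mathrm W^*(G)\vt\mathrm W^*(G)$ be a dual unitary $2$-cocycle on $G$. The twisted algebra $\mathrm W^*(\widehat G;\Omega)$ is a deformation of $L^\infty(G)$, and it carries an ergodic and integrable action of $G$, see \cite{DC11,NT14,BGNT21}. More generally, every $G$-Galois object in the sense of \cite{DC11} carries such an action by definition. By Theorem~\ref{thm:A}, all these algebras are semifinite and injective. By Theorem~\ref{thm:trace}, their canonical weights are traces whenever $G$ is locally of type R.

\subsection{The role of the hypotheses}

Semifiniteness fails without ergodicity, since the trivial group acts integrably on every von Neumann algebra. It fails without integrability, since the shift on a two-sided infinite tensor product of a nontracial faithful state on $M_2(\C)$ is an ergodic action of $\Z$ on a factor of type III. It also fails for quantum groups: Wang \cite{Wan99} constructed ergodic actions of compact quantum groups on factors of type III. In our proof, the fact that $G$ is a group is used in Proposition~\ref{prop:sobolev}, through the commutativity of $C(K)$ and the Leibniz rule.

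\end{document}
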